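\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\hW}{\widehat W}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\title{The $q$-deformed KP hierarchy at roots of unity:\\
Toroidal additional symmetries and the\\ Adler--Shiota--van Moerbeke formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Adler--Shiota--van Moerbeke formula for the $q$-deformed KP hierarchy is known for dressed Lax operators when $q$ is not a root of unity. We extend it to all $q\neq0,1$ and all formal Lax operators. When $q$ has finite order $N$, the dressed solutions turn out to be the families of $N$-th KdV solutions parametrized by $x^N$. We classify the additional symmetries in this case. They form a toroidal algebra, in which $\mathfrak{gl}_N$-valued functions of $x^N$ and $z^N$ are extended by vector fields in both variables. We find exactly which of them are infinitesimal B\"acklund transformations and give their vertex operators. The others are not induced by any linear operator on tau-functions. One of these is the limit of the rescaled $N$-th hierarchy flow as $q$ approaches the root of unity.
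\end{abstract}

\section{Introduction}

The $q$-deformed Kadomtsev--Petviashvili ($q$-KP) hierarchy \cite{F,KLR} arises from the Lax form of the KP hierarchy when $d/dx$ is replaced by a $q$-difference quotient. Its tau-functions were constructed by Iliev \cite{I} and by Adler, Horozov and van Moerbeke \cite{AHM}. Tu \cite{T} introduced its additional symmetries, in the sense of Orlov and Schulman \cite{OS}, and proved that they act on the tau-function by vertex operators. This is the $q$-analogue of the Adler--Shiota--van Moerbeke (ASvM) formula \cite{ASM,D}. Later work has treated gauge transformations \cite{HLC}, string equations \cite{THSC} and the constrained modified hierarchy \cite{LTXY}. ASvM formulas have recently been obtained for other hierarchies as well \cite{FGW,GWZC}.

The theory of \cite{T} and its sequels rests on two assumptions. The Lax operator must be a dressing of the $q$-derivative, and the $q$-exponential
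\[
e_q^{xz}=\exp\sum_{k\ge1}\frac{(1-q)^k}{k(1-q^k)}(xz)^k
\]
must exist. At a root of unity the wave function, the tau-function, the Orlov--Schulman operator and the vertex operator of \cite{T} are therefore undefined, and we know of no treatment of this case. In this letter we remove both assumptions. We work throughout with formal power series in $x$ and the times.

The results fall into four parts. Let $N$ be the order of $q$. In Sec.~II we attach a tau-function to every solution. For $N<\infty$ we identify the dressed solutions with the families of $N$-th KdV solutions depending on $y=x^N$. In Sec.~III we classify the symmetries induced by linear operators on functions of $y$ and the spectral parameter $z$. Most Orlov--Schulman flows cease to be symmetries, and a toroidal algebra takes their place. In Sec.~IV we prove the ASvM formula for all $q\ne0,1$. We then show that a toroidal symmetry acts linearly on tau-functions if and only if its $\pa_y$-component is independent of $z$. In Sec.~V we show that symmetries violating this condition occur as limits of flows which act linearly for generic $q$.

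Several ingredients are borrowed. The use of the Fay identity follows Dickey \cite{D} and Tu \cite{T}. Our regularized exponential is a power of the cyclic quantum dilogarithm \cite{FK}, and the algebraic fact behind Sec.~II is the splitting of the completed $q$-Weyl algebra over its center \cite{GL}. The affine and Virasoro symmetries of a single $N$-th KdV solution are classical \cite{DJKM,KS}. The flows $z^{kN}\pa_y$ on families of such solutions are Bogoyavlensky's flows, whose relation to toroidal algebras was found in \cite{B,ISW,IT}. The Poisson bracket of Sec.~V is the usual one on the center of a quantized Weyl algebra \cite{Ba}.

We now fix the notation for $q$-pseudodifferential operators ($q$-PDOs). Let $q\in\C\setminus\{0,1\}$ have order $N$, with $2\le N\le\infty$. Let $A=\C[[x,t]]$, where $t=(t_1,t_2,\dots)$, $x$ has weight $1$ and $t_k$ has weight $k$. Put
\[
s=(1-q)x,\qquad \theta f(x)=f(qx),\qquad \pa_q=s^{-1}(1-\theta),\qquad (n)_q=\frac{q^n-1}{q-1}.
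\]
A $q$-PDO is a series $P=\sum_{i\le n}p_i\pa_q^i$ with $p_i\in A$. Its symbol is $\sigma(P)=\sum p_iz^i$, and $P_+$, $P_-$ are its parts with $i\ge0$ and $i<0$. Products are defined by
\begin{equation}\label{leib}
\pa_q^nf=\sum_{k\ge0}\binom nk_q\theta^{n-k}(\pa_q^kf)\,\pa_q^{n-k},\qquad n\in\mathbb Z.
\end{equation}
The $q$-binomials are Laurent polynomials in $q$, so this rule makes sense at roots of unity.

For $N<\infty$ we put $y=x^N$, $\zeta=z^N$ and $K=\C[[y]]$. By (\ref{leib}), $K$ and $\pa_q^N$ are then central. For $N=\infty$ we put $y=0$ and $K=\C$, and conditions involving $\zeta$ are void. Finally,
\[
\pa_n=\pa/\pa t_n,\qquad \xi(t,z)=\sum t_kz^k,\qquad [u]=(u,u^2/2,u^3/3,\dots),
\]
and $\res_z$ is the coefficient of $z^{-1}$.

\section{$q$-deformed KP hierarchy for arbitrary $q$}

The hierarchy is the system
\begin{equation}\label{lax}
\pa_nL=[(L^n)_+,L],\qquad L=\pa_q+\sum_{i\ge0}u_i\pa_q^{-i}.
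\end{equation}
Its dressed solutions $L=S\pa_qS^{-1}$ come from the Sato equations
\begin{equation}\label{sato}
\pa_nS=-(S\pa_q^nS^{-1})_-S,\qquad S=1+\sum_{i\ge1}w_i\pa_q^{-i}.
\end{equation}
A formal solution of either system is determined by its value at $t=0$.

We use the spaces
\[
V=\C((z^{-1}))[[y]],\qquad \cV=\C((z^{-1}))[[x,t]]=\prod_{0\le j<N,\ I}x^jt^I\,V,
\]
where $I$ is a multi-index. They carry the product of the $z^{-1}$-adic topologies. Subscripts $+$ and $-$ on a space denote the series with only nonnegative, or only negative, powers of $z$. For $N<\infty$ we also put $R=\C((\zeta^{-1}))[[y]]$. Then $V$ is a free $R$-module with basis $1,z,\dots,z^{N-1}$, and $R_+=\C[\zeta][[y]]$.

Let $[x]_q$ be the sequence whose $k$-th entry is $s^k/(k(1-q^k))$ if $q^k\ne1$, and $0$ otherwise. Define
\[
E=e^{\xi([x]_q,z)},\qquad e(z)=E\,e^{\xi(t,z)},\qquad \eta(z)=\bigl(1-(1-q)^Ny\zeta\bigr)^{1/N},
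\]
with $\eta=1$ for $N=\infty$. Taking logarithms gives
\begin{equation}\label{eta}
\eta(z)\,\theta e(z)=(1-sz)\,e(z).
\end{equation}
The operator $\nabla=s^{-1}(1-\eta\theta)$ on $\cV$ therefore satisfies
\begin{equation}\label{nabla}
\nabla e=ze,\qquad \nabla(fg)=\theta(f)\nabla g+(\pa_qf)g\qquad(f\in A,\ g\in\cV).
\end{equation}
For $N=\infty$ we have $E=e_q^{xz}$ and $\nabla=\pa_q$.

For a $q$-PDO $Q$ write $Qe=\sigma(Q)e$. By (\ref{nabla}), a differential operator $B=B_+$ acts on $\cV$ through $\pa_q\mapsto\nabla$, and $B(Qe)=(BQ)e$. The wave function of $S$ is $\om=Se$, and we put $P\om=(PS)e$. Here $P$ may have infinite positive order, provided $p_i\to0$ as $i\to+\infty$, since such a series can be multiplied on the right by a $q$-PDO. The map $P\mapsto P\om$ is a bijection from these series onto $\cV$. It takes the operators of negative order onto $\cV_-e$.

Let $\Gr$ be the set of $K$-submodules $W\subset V$ with $V=W\oplus V_-$. Such a $W$ is $y$-adically closed and has a topological basis
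\[
z^i+\sum_{j\ge0}\alpha_{ij}z^{-j-1},\qquad i\ge0,\quad \alpha_{ij}\in K.
\]
Put $\Gr_N=\{W\in\Gr:\zeta W\subset W\}$.

\medskip
\noindent{\bf Lemma 2.1.} (Sato; see \cite{DJKM,SW,ASM}) Let $W\in\Gr$. There is a series $\tau=\sum_\nu\pi_\nu s_\nu(t)\in K[[t]]$ with the properties below. Here $s_\nu$ are the Schur polynomials, $\pi_\emptyset=1$, and $\pi_\nu$ is, up to a fixed sign, the minor of $(\alpha_{ij})$ indexed by the Frobenius coordinates of $\nu$.

(a) All $t$-coefficients of $e^{\xi(t,z)}\tau(t-[z^{-1}])/\tau(t)$ lie in $W$.

(b) $\res_z w(z)\,\tau(t+[z^{-1}])\,e^{-\xi(t,z)}=0$ for all $w\in W$.

(c) The Fay identity holds:
\begin{align}
&(z-\mu)\,\tau(t+[\la^{-1}]-[\mu^{-1}]-[z^{-1}])\,\tau(t)\nonumber\\
&\qquad-(z-\la)\,\tau(t+[\la^{-1}]-[\mu^{-1}])\,\tau(t-[z^{-1}])\nonumber\\
&\qquad=(\la-\mu)\,\tau(t-[\mu^{-1}])\,\tau(t+[\la^{-1}]-[z^{-1}]).\label{fay}
\end{align}

These facts are usually stated over $\C$. Coefficient by coefficient they are polynomial identities in the $\alpha_{ij}$, so they hold over $K$.

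\medskip
\noindent{\bf Theorem 2.2.} For $W\in\Gr_N$ put $\tau_q(t)=\tau(t+[x]_q)$. Then
\begin{equation}\label{wave}
\om=\frac{\tau_q(t-[z^{-1}])}{\tau_q(t)}\,e(z)
\end{equation}
is the wave function of a solution of (\ref{sato}). This is a bijection between $\Gr_N$ and the solutions, and every initial value $S|_{t=0}$ occurs. If $N<\infty$, then $\pa_{kN}\log\tau\in K$ for all $k\ge1$.

\medskip
\noindent{\it Proof of theorem 2.2.} Let $\hW=\prod x^jt^IW\subset\cV$. This $A$-module is stable under $\pa_n$ and $\theta$. It is also stable under $\nabla$. This is clear for $N=\infty$. For $N<\infty$ and $w\in W$ we have
\[
\nabla(x^jw)=x^{j-1}\,\frac{q^j\eta-1}{q-1}\,w\quad(0<j<N),\qquad
\nabla w=x^{N-1}\,\frac{\eta-1}{(q-1)y}\,w,
\]
and both $\eta$ and $(\eta-1)/y$ lie in $R_+$.

We have $\cV=\hW\oplus\cV_-$, and multiplication by $e-1$ raises the weight. Successive approximation gives
\begin{equation}\label{split}
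\cV=\hW\oplus\cV_-e.
\end{equation}
By Lemma 2.1(a), the series (\ref{wave}) lies in $\hW$. It has the form $Se$, and with $L=S\pa_qS^{-1}$,
\[
\pa_n\om-(L^n)_+\om=\bigl(\pa_nS+(L^n)_-S\bigr)e\in\hW\cap\cV_-e=0.
\]
This is (\ref{sato}).

Conversely, take any initial operator $S_0$ and write
\[
\sigma(S_0)E=\sum_{0\le j<N}x^j\om_j,\qquad \om_j\in V.
\]
By (\ref{nabla}), the coefficient of $x^j$ in $E$ is $z^j/(j)_q!$ for $j<N$. Hence $\om_j\equiv z^j/(j)_q!+O(z^{j-1})$ modulo $y$. Among the vectors $\zeta^k\om_j$, $k\ge0$ (with only $k=0$ if $N=\infty$), there is thus exactly one of each degree $0,1,2,\dots$ modulo $y$. Their $y$-adically closed $K$-span $W$ therefore belongs to $\Gr_N$. By (\ref{split}) at $t=0$, the solution attached to $W$ has initial value $S_0$. Any $W'\in\Gr_N$ giving this solution contains the $\om_j$. It therefore contains $W$, and so equals $W$.

For $N<\infty$ we have
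\begin{equation}\label{red}
\pa_{kN}\om-\zeta^k\om\in\hW\cap\cV_-e=0.
\end{equation}
Thus $\pa_{kN}\log\tau$ is invariant under $t\mapsto t-[z^{-1}]$, and so is independent of $t$. $\Box$

\medskip
For finite $N$, then, the $N$-th KdV reduction holds automatically, and an arbitrary dependence on $y$ is gained in exchange. For example, let $q=-1$ and $b\in K$. The KdV tau-function $1-bt_1$ gives
\[
S=1+\frac{b(x^2)}{1-b(x^2)(x+t_1)}\,\pa_q^{-1}.
\]

We call any unit of $A$ satisfying (\ref{wave}) a tau-function of $S$. It is unique up to a factor depending only on $x$. The sequences $\theta[x]_q$ and $[x]_q-[s]$ differ only in entries whose index is divisible by $N$. The last assertion of the theorem therefore gives
\begin{equation}\label{shift}
\theta\tau_q(t)=\gamma(x)\,\tau_q(t-[s])
\end{equation}
for some unit $\gamma\in\C[[x]]$. The theorem and its proof remain valid with $\C$ replaced by $\C[\ep]$, $\ep^2=0$.

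Not every Lax operator is dressed, since dressing forces $u_0=w_1-\theta w_1$. The next statement reduces the general case to the dressed one.

\medskip
\noindent{\bf Proposition 2.3.} Every solution of (\ref{lax}) has the form
\[
L(t)=S(t')\,F\,S(t')^{-1},\qquad F=\pa_q+\sum_{i\ge0}c_i\pa_q^{-i},\quad c_i\in K.
\]
Here $S$ solves (\ref{sato}) and $t'_k=\sum_{n\ge k}f_{nk}t_n$, where $F^n=\sum_kf_{nk}\pa_q^k$. Conversely, every such expression solves (\ref{lax}).

\medskip
\noindent{\it Proof of proposition 2.3.} At $t=0$, the coefficient of $\pa_q^{-k}$ in $LS=SF$ expresses $(\theta-1)w_{k+1}-c_k$ through $L$, $w_1,\dots,w_k$ and $c_0,\dots,c_{k-1}$. Since $\C[[x]]=(\theta-1)\C[[x]]\oplus K$, these equations can be solved recursively.

Extend $S|_{t=0}$ to a solution of (\ref{sato}), and put $\tilde S=S(t')$ and $\tilde L=\tilde SF\tilde S^{-1}$. Since the $f_{nk}$ are central,
\[
\pa_n\tilde S\cdot\tilde S^{-1}=-(\tilde L^n)_-+\tilde S(F^n)_-\tilde S^{-1}.
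\]
The last term commutes with $\tilde L$. So $\tilde L$ solves (\ref{lax}), and it agrees with $L$ at $t=0$. $\Box$

\medskip
All the results below on $S$ and $\tau_q$ thus apply to arbitrary Lax operators, with $F$ held fixed.

\section{Additional symmetries}

Let $a$ be a continuous $\C$-linear operator on $V$. It acts on $\cV$ through the coefficients of $x^jt^I$, $0\le j<N$. Define $M_a$ by $M_a\om=a\om$, and consider the flow
\begin{equation}\label{flow}
\delta_aS=-(M_a)_-S,\qquad\text{that is,}\qquad \delta_a\om=-\Pi(a\om).
\end{equation}
Here $\Pi$ is the projection onto $\cV_-e$ in (\ref{split}). The two forms agree because $(M_a)_+\om\in\hW$. For $a=z^l\pa_z^n$, the operator $M_a$ is the Orlov--Schulman operator $M^nL^l$, so for $N=\infty$ we recover the flows of \cite{T}.

We call $a$ {\it admissible}, and $\delta_a$ an {\it additional symmetry}, if for every $W\in\Gr_N$ the subspace
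\[
W_\ep=(1-\ep a)W[\ep],\qquad \ep^2=0,
\]
is again stable under $K$ and $\zeta$. In that case Theorem 2.2 applies to $W_\ep$. Its wave function is
\[
(1-\ep a)\bigl(\om+\ep(1-\Pi)a\om\bigr)=\om+\ep\,\delta_a\om,
\]
so $\delta_a$ commutes with the hierarchy. For $N=\infty$ every $a$ is admissible.

If $N<\infty$ and $a$ is $K$-linear, as the Orlov--Schulman operators are, the converse also holds. Indeed, suppose that $\om+\ep\delta_a\om$ is the wave function of a point $W'$ over $\C[\ep]$. Then $W'$ contains $\ep W$, and hence contains $(1-\ep a)u$ for every coefficient $u\in V$ of $\om$. By (\ref{red}), these coefficients include nonzero multiples of all the $\zeta^k\om_j$, which span $W$ topologically. Thus $W'=W_\ep$.

Write $\theta_z$ for the substitution $z\mapsto qz$. For finite $N$ put $\pa_\zeta=N^{-1}z^{1-N}\pa_z$.

\medskip
\noindent{\bf Theorem 3.1.} Let $N<\infty$. The admissible operators are exactly
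\begin{equation}\label{gen}
a=\sum_{j=0}^{N-1}h_j\theta_z^j+f\pa_y+g\pa_\zeta,\qquad h_j\in V,\quad f,g\in R_+ .
\end{equation}
They form the Lie algebra
\[
\mathfrak g=\mathfrak{gl}_N(R)\rtimes(R_+\pa_y\oplus R_+\pa_\zeta).
\]
The map $a\mapsto\delta_a$ is a homomorphism, and its kernel consists of the scalars $R_+$.

\medskip
The proof depends on the following lemma.

\medskip
\noindent{\bf Lemma 3.2.} Let $N<\infty$. A continuous $\C$-linear operator $B$ with $BW\subset W$ for all $W\in\Gr_N$ is multiplication by an element of $R_+$.

\medskip
\noindent{\it Proof of lemma 3.2.} Every $G\in1+\mathrm{Mat}_N(R_-)$ maps $V_-$ onto itself, so $GV_+\in\Gr_N$. Fix $v\in1+V_-$, and take $G$ with $G1=v$ and $Gz^j=z^j$ for $0<j<N$.

We claim that the intersection of all $W\in\Gr_N$ containing $v$ is $R_+v$. An element of the intersection has the form $G(\sum p_jz^j)$ with $p_j\in R_+$. Fix $j>0$ and $k>0$. Let $G'$ send $z^j$ to $z^j+\zeta^{-k}$ and fix the other basis vectors. Then $v\in GG'V_+$, so our element lies in $GG'V_+$. This means that $p_0-\zeta^{-k}p_j\in R_+$. As $k$ is arbitrary, $p_j=0$, which proves the claim.

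It follows that $B(\zeta^kv)=\beta_k(v)\,v$ with $\beta_k(v)\in R_+$, for all $k\ge0$. If $v,v'\in1+V_-$ are independent over $R$, applying this to $(v+v')/2$ gives $\beta_k(v)=\beta_k(v')$. Any two vectors of $1+V_-$ are each independent of $1+c\zeta^{-1}z$ for some common $c\in\C$. Hence $\beta_k$ does not depend on $v$.

Taking differences, $B(\zeta^kv)=\beta_kv$ for $v\in V_-$. The choice $v=\zeta^{-k}z^{-1}$ gives $\beta_k=\zeta^k\beta_0$. So $B=\beta_0$ on the dense subspace $\bigcup_k\zeta^kV_-$. $\Box$

\medskip
\noindent{\it Proof of theorem 3.1.} For $r\in R_+$ and $w\in W$ we have
\[
r(1-\ep a)w=(1-\ep a)rw+\ep[a,r]w.
\]
So $W_\ep$ is stable under $r$ exactly when $[a,r]W\subset W$. This holds for the operators (\ref{gen}).

Conversely, let $a$ be admissible. By Lemma 3.2, $f=[a,y]$ and $g=[a,\zeta]$ lie in $R_+$. The operator $a-f\pa_y-g\pa_\zeta$ commutes with $y$ and $\zeta$, so it is $R$-linear by continuity. The projections onto the summands $Rz^i$ are $N^{-1}\sum_jq^{-ij}\theta_z^j$. Hence $\mathrm{End}_R V=\bigoplus_jV\theta_z^j$, which gives (\ref{gen}).

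The flows come from the linear action $W\mapsto(1-\ep a)W$, so $[\delta_a,\delta_b]=\delta_{[a,b]}$. Finally, $\delta_a=0$ means that $aW\subset W$ for all $W$, and Lemma 3.2 applies again. $\Box$

\medskip
In particular, the only operators $M^nL^l$ that still generate symmetries are $L^l$ and $ML^{kN+1}$ with $k\ge-1$.

We next express the generators through a resolvent. Put
\[
\om^*(\la)=\frac{\tau_q(t+[\la^{-1}])}{\tau_q(t)\,e(\la)},\qquad
\phi(\la)=\frac{\theta\om^*(\la)}{\eta(\la)},\qquad
D_\la=\frac1{\eta(\la)}\,\pa_q+\frac{1-\eta(\la)^{-1}}{s}.
\]
The operator $D_\la$ is an invertible $q$-PDO with coefficients in $\C((\la^{-1}))[[x,t]]$.

\medskip
\noindent{\bf Theorem 3.3.} For every $N$ and every $a$,
\[
(M_a)_-=\res_\la\,(a\om)(\la)\,D_\la^{-1}\phi(\la).
\]

\medskip
\noindent{\it Proof of theorem 3.3.} We use the Cauchy--Baker--Akhiezer kernel \cite{GO}
\[
\Omega(z,\la)=\frac{e(z)}{e(\la)}\,\frac{\tau_q(t+[\la^{-1}]-[z^{-1}])}{(z-\la)\,\tau_q(t)},\qquad
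\frac1{z-\la}=\sum_{k\ge0}\la^kz^{-k-1}.
\]
We first show that
\begin{equation}\label{ker}
(\Pi u)(z)=\res_\la u(\la)\,\Omega(z,\la),\qquad u\in\cV.
\end{equation}
For $u\in\hW$, the residue vanishes by Lemma 2.1(b), taken at the times $t+[x]_q-[z^{-1}]$. Now let $u\in\cV_-e$, so that $u(\la)/e(\la)=O(\la^{-1})$. The ratio of tau-functions in $\Omega$ equals $1$ at $\la=z$. Its quotient by $z-\la$ is therefore $(z-\la)^{-1}+O(\la^{-1})$, and the residue is $u(z)$. This proves (\ref{ker}).

Next multiply (\ref{fay}) by $-\mu^{-1}$, put $\mu^{-1}=s$, and shift $t$ by $[x]_q$. Multiply the result by $e(z)/e(\la)$ and divide it by $(1-s\la)(z-\la)\tau_q(t)\tau_q(t-[s])$. By (\ref{eta}) and (\ref{shift}), we obtain
\[
\frac{\eta(z)}{\eta(\la)}\,\theta\Omega+s\,\phi(\la)\,\om(z)=\Omega .
\]
Since $\pa_q$ acts as $\nabla$, this says that $D_\la\Omega=\phi(\la)\om(z)$. Moreover $\Omega=Z\om(z)$ for a unique $q$-PDO $Z$ of negative order. Thus $D_\la Z=\phi(\la)$, and
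\begin{equation}\label{Om}
\Omega(z,\la)=D_\la^{-1}\phi(\la)\,\om(z).
\end{equation}
The theorem follows from (\ref{flow}), (\ref{ker}) and (\ref{Om}). $\Box$

\medskip
The generating operator of the $K$-linear flows $z^l\pa_z^n$ and $z^l\theta_z^j$ is accordingly
\[
Y_q(\mu,\la)=\om(\mu)\,D_\la^{-1}\phi(\la).
\]
For $N=\infty$ this is the operator $\om(\mu)\pa_q^{-1}\theta(\om^*(\la))$ of \cite{T}.

\section{Infinitesimal B\"acklund transformations}

By (\ref{wave}), a variation $\dot\tau_q$ of the tau-function induces the variation
\begin{equation}\label{ind}
\dot\om=\om\left(\frac{\dot\tau_q}{\tau_q}(t-[z^{-1}])-\frac{\dot\tau_q}{\tau_q}(t)\right).
\end{equation}
It vanishes exactly when $\dot\tau_q\in\C[[x]]\,\tau_q$. We call a symmetry $\delta_a$ an {\it infinitesimal B\"acklund transformation} (BT) if there is a $\C$-linear operator $T$ on $A$ such that $T\tau_q$ induces $\delta_a\om$ for every tau-function $\tau_q$. No continuity is required of $T$.

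The vertex operator is
\[
X_q(\mu,\la)=\frac{e(\mu)}{e(\la)}\,\exp\sum_{k\ge1}\frac{\la^{-k}-\mu^{-k}}{k}\,\pa_k .
\]
We write $X_q(\mu,\la)\om$ for the variation induced by $X_q(\mu,\la)\tau_q$.

\medskip
\noindent{\bf Theorem 4.1.} (ASvM formula) For every $q\ne0,1$,
\begin{equation}\label{asvm}
X_q(\mu,\la)\,\om(z)=(\la-\mu)\,Y_q(\mu,\la)\,\om(z).
\end{equation}
For $h\in V$, the flows of $h\pa_z^n$ ($n\ge0$) and of $h\theta_z^j$ ($q^j\ne1$) are induced, respectively, by
\begin{equation}\label{ops}
\res_\la\frac{h(\la)}{n+1}\,\pa_\mu^{n+1}X_q(\mu,\la)\Big|_{\mu=\la},\qquad
\res_\la\frac{h(\la)}{(q^j-1)\la}\,X_q(q^j\la,\la).
\end{equation}

\medskip
\noindent{\it Proof of theorem 4.1.} The shift $t\mapsto t-[z^{-1}]$ multiplies $e(\mu)/e(\la)$ by $(z-\mu)/(z-\la)$. By (\ref{ind}), the left side of (\ref{asvm}) is therefore
\[
\frac{e(z)\,e(\mu)}{e(\la)\,(z-\la)\,\tau_q(t)^2}
\]
times the left side of (\ref{fay}), written for $\tau_q$. Using the right side of (\ref{fay}) instead, we obtain $(\la-\mu)\,\om(\mu)\,\Omega(z,\la)$. By (\ref{Om}), this is (\ref{asvm}).

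Now differentiate $n+1$ times in $\mu$ at $\mu=\la$, or set $\mu=q^j\la$. The operators (\ref{ops}) are then seen to induce $-\res_\la(a\om)(\la)\,\Omega(z,\la)$ for the respective $a$. By (\ref{ker}), this equals $\delta_a\om$. $\Box$

\medskip
For $N=\infty$, formula (\ref{asvm}) is Tu's theorem. For finite $N$ the algebra $\mathfrak g$ also contains the operators $f\pa_y$, and the correspondence between symmetries and BTs has a sharp limit. Let $U$ be the automorphism $t\mapsto t+[x]_q$ of $A$, and let $\pa_y$ act on $A=\prod x^jt^IK$ coefficientwise.

\medskip
\noindent{\bf Theorem 4.2.} Let $N<\infty$ and let $a$ be as in (\ref{gen}). Then $\delta_a$ is an infinitesimal BT if and only if $f$ is independent of $\zeta$. In that case $T$ is the sum of $-fU\pa_yU^{-1}$ and the operators (\ref{ops}) belonging to the terms $h_j\theta_z^j$ and $g\pa_\zeta$.

\medskip
\noindent{\it Proof of theorem 4.2.} By Theorem 4.1 we may assume that $a=f\pa_y$.

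If $f\in K$, then $W_\ep$ is obtained from $W$ by the substitution $y\mapsto y-\ep f$. So $\tau$ varies by $-f\pa_y\tau$. For $\gamma\in\C[[x]]$ we have $\pa_y(\gamma\tau)=\gamma\pa_y\tau+(\pa_y\gamma)\tau$, and the last term does not affect $\om$. Hence $T=-fU\pa_yU^{-1}$ works for every normalization of $\tau_q$.

Now suppose that $f$ depends on $\zeta$. Choose $\kappa_1,\kappa_2\in\C$ such that the elements $f_i=f|_{\zeta=\kappa_i}$ of $K$ are different. Let $J$ be the $R$-linear map with $J1=z$ and $Jz^j=0$ for $0<j<N$. For $b=(b_1,b_2)\in K^2$ put
\[
G_b=1+\Bigl(\frac{b_1}{\zeta-\kappa_1}+\frac{b_2}{\zeta-\kappa_2}\Bigr)J,\qquad W_b=G_bV_+\in\Gr_N ,
\]
where the fractions are expanded in $\zeta^{-1}$. The space $W_b$ contains $R_+z$. Its normalized basis consists of the $z^i$ with $N\nmid i$ and the vectors
\[
\zeta^k+\sum_{i=1,2}\frac{b_i\,\kappa_i^k\,z}{\zeta-\kappa_i},\qquad k\ge0 .
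\]
Thus $(\alpha_{ij})=b_1C_1+b_2C_2$, where $C_1$ and $C_2$ are constant matrices of rank one whose sum has rank two. By Lemma 2.1, the tau-function of $W_b$ is
\[
\tau_b=1+b_1\varphi_1+b_2\varphi_2+b_1b_2\varphi_{12},
\]
where the series $\varphi_1,\varphi_2,\varphi_{12}\in\C[[t]]$ do not depend on $b$, and $\varphi_{12}\ne0$.

We compute the flow on this family. Write $b_i'=\pa_yb_i$. Since $(f-f_i)/(\zeta-\kappa_i)\in R_+$ and $R_+z\subset W_b$, we have for $v\in V_+$
\[
f\pa_y(G_bv)\equiv\sum_i\frac{f_i\,b_i'}{\zeta-\kappa_i}\,Jv\pmod{W_b}.
\]
So the flow preserves the family and replaces $b_i$ by $b_i-\ep f_ib_i'$.

Assume that $T$ exists, and put $\tilde T=U^{-1}TU$. Then
\begin{equation}\label{test}
\tilde T\tau_b=-\sum_if_i\,b_i'\,\frac{\pa\tau_b}{\pa b_i}+c(b)\,\tau_b,\qquad c(b)\in\C[[x]].
\end{equation}
Fix $b$ with $b_1b_2\ne0$, and replace $b_i$ by $r_ib_i$ with $r_i\in\C$. The left side of (\ref{test}) and the sum on the right are polynomials of degree at most one in each $r_i$. The same is therefore true of $c\,\tau_b$. Setting $t=0$ shows that $c$ is a polynomial in $r_1,r_2$. Since $\tau_b$ has degree exactly one in each $r_i$, the polynomial $c$ is constant. Its value is $c_0=\tilde T1$, which does not depend on $b$.

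The coefficient of $r_1r_2$ in (\ref{test}) now reads
\[
\tilde T(b_1b_2\varphi_{12})=(c_0b_1b_2-f_1b_1'b_2-f_2b_1b_2')\,\varphi_{12}.
\]
The choices $b=(y,1)$ and $b=(1,y)$ have the same left side. Hence $f_1=f_2$, a contradiction. $\Box$

\section{Approaching a root of unity}

We finally show that symmetries which are not BTs arise as limits of BTs. In this section $q_0$ is a root of unity of order $N\ge2$, and $q$ varies. Take a polynomial $H=\sum H_{kl}\,y^k\zeta^l$ and put
\[
P=\sum H_{kl}\,x^{kN}\pa_q^{lN},\qquad \Psi=S\,e^{\xi(t,\pa_q)},\qquad
\delta_PS=-(\Psi P\Psi^{-1})_-S .
\]
The products are taken in the algebra of power series in $t$ whose coefficients are $q$-PDOs. For $H=\zeta$, the flow $\delta_P$ is the hierarchy flow $\pa_N$.

Suppose first that $q$ is not a root of unity, and let $D_z=((q-1)z)^{-1}(\theta_z-1)$. Then $\sigma(Qx)E=D_z(\sigma(Q)E)$ for every $q$-PDO $Q$. It follows that $\delta_P$ is the flow of $\sum H_{kl}\,z^{lN}D_z^{kN}$. By Theorem 4.1, it is an infinitesimal BT.

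At $q=q_0$ the operator $P$ is central, and $\delta_P$ vanishes. Let $S$ be a solution for $q=q_0$. Keep its coefficients fixed and let $q$ vary in (\ref{leib}). Each Taylor coefficient of $\delta_PS$ is then a Laurent polynomial in $q$, and we take limits coefficientwise.

\medskip
\noindent{\bf Theorem 5.1.} Let $\rho=N(1-q_0)^{1-N}\bigl(1-(1-q_0)^Ny\zeta\bigr)$. There is an operator $a\in\mathfrak g$, independent of $S$, such that
\[
\lim_{q\to q_0}\frac{\delta_PS}{(N)_q}=\delta_aS .
\]
Its coefficients in (\ref{gen}) satisfy $f=-\rho\,\pa_\zeta H$ and $g=\rho\,\pa_yH$. The limit is an infinitesimal BT if and only if $H$ is independent of $\zeta$. In particular, the limit of $\pa_N/(N)_q$ is not induced by any linear operator on tau-functions.

\medskip
\noindent{\it Proof of theorem 5.1.} Since $(N)_q$ has a simple zero at $q_0$, the formula
\[
d(Q)=\lim_{q\to q_0}\frac{[Q,P]}{(N)_q}
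\]
defines a derivation of the algebra of $q_0$-PDOs. By (\ref{leib}), $d(x^j\pa_q^k)$ is a finite combination of terms $x^{j'}\pa_q^{k'}$, where $|j'-j|$ and $|k'-k|$ are bounded in terms of $H$. Moreover $k'\ge0$ if $k\ge0$.

In the expansion (\ref{leib}) of $\pa_q^Nx^N$, the terms with $0<k<N$ vanish to second order at $q_0$. The other two terms give
\[
\lim_{q\to q_0}\frac{[\pa_q^N,x^N]}{(N)_q}=N(q_0-1)\,x^N\pa_q^N+(N-1)_{q_0}!\,.
\]
As $(N-1)_{q_0}!=N(1-q_0)^{1-N}$, this is $\rho$, once the central element $\pa_q^N$ is identified with $\zeta$. Hence $d(y)=-\rho\,\pa_\zeta H$ and $d(\zeta)=\rho\,\pa_yH$.

From now on $q=q_0$. By the bound above, $\tilde d(\sigma(Q)E)=\sigma(dQ)E$ defines a continuous operator on $\cV$ which commutes with the $t_k$. We have
\[
\Psi P\Psi^{-1}=P+[\Psi,P]\Psi^{-1}
\]
for all $q$, and $\om=\sigma(\Psi)E$. The limit flow is therefore
\[
\delta\om=-(d(\Psi)\Psi^{-1})_-\,\om=-\Pi(\tilde d\om).
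\]

Let $\pi_0=N^{-1}\sum_{k=0}^{N-1}\theta^k$, the projection of $\cV$ onto $\prod t^IV$. Let $a$ be the restriction of $\pi_0\tilde d$ to $V$. The Leibniz rule gives $[\tilde d,B]=d(B)$ for $B\in\C[x][\pa_q]$, and $\pa_q^N$ acts on $\cV$ as multiplication by $\zeta$. Hence $[a,y]=d(y)$ and $[a,\zeta]=d(\zeta)$. As in the proof of Theorem 3.1, $a$ lies in $\mathfrak g$ and has the stated $f$ and $g$.

It remains to show that $\tilde d\om\equiv a\om$ modulo $\hW$. The operators $B$ for which both $B$ and $[\tilde d,B]$ preserve $\hW$ form an algebra. It contains $x$ and $\nabla$, and by continuity it contains $R_+$. It therefore contains $\theta=\eta^{-1}(1-s\nabla)$, and so also $\pi_0$. Write $\om=\sum_{j<N}x^jv_j$ with $v_j\in\prod t^IW$. Then
\[
\tilde d\om=\sum_j\tilde d\,x^j\pi_0v_j\equiv\sum_jx^j\pi_0\,\tilde d\,v_j=a\om\pmod{\hW}.
\]
Thus the limit flow is $\delta_a$.

Since $\rho$ has degree one in $\zeta$, the polynomial $\rho\,\pa_\zeta H$ is independent of $\zeta$ exactly when $\pa_\zeta H=0$. The remaining assertions follow from Theorem 4.2. $\Box$

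\end{document}
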